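# The Entropy of Cosmological Perturbations Beyond Linear Theory

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine the von Neumann entropy of a macroscopic set of Fourier modes of a highly squeezed, weakly nonlinear field. No phases are averaged, the state is not replaced by a Gaussian one, and no expansion is made in the size $\lambda$ of its non-Gaussian phase. For a lattice field with $N$ modes, a set containing a fraction $|K|$ of them has entropy $N\min(|K|,1-|K|)\ln\lambda$ to leading order, in the infinite volume limit. The correlation function formula of Brandenberger, Prokopec and Mukhanov therefore gives the true entropy if and only if the set contains at most half of the modes.

We prove that the exact quantum evolution of a class of interacting fields produces such states at every positive time, with $\ln\lambda$ close to the logarithm of the occupation number. We also evaluate the entropy of the leading nonlinear wave functions of inflation and of the matter dominated era.

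## I. INTRODUCTION

Perturbations which originate as vacuum fluctuations remain in a pure state. Any entropy assigned to them measures information which an observer does not have. One would like this loss to follow from the dynamics, and one would like to know its size.

Brandenberger, Prokopec and Mukhanov [1] expressed the entropy of a Gaussian stochastic field as a determinant of two-point functions. For linear perturbations this entropy vanishes. After averaging the correlation functions over the squeeze angles, they found an entropy $\ln n_k$ per mode, where $n_k$ is the occupation number. They suggested that weak self interactions might justify the averaging, and left open the extension beyond linear theory.

Other coarse grainings were studied by Prokopec and by Gasperini and Giovannini [2], and by Kiefer, Polarski and Starobinsky [3]. Campo and Parentani [4] and Koksma, Prokopec and Schmidt [5] developed the correlation function approach for interacting fields. The Gaussian entropy used in this approach is in general only an upper bound on the von Neumann entropy. The difference can be large. Averaging a squeezed state over its angle gives an entropy $\ln n_k$ per *pair* of modes, half the Gaussian value.

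Nelson [6] showed that gravitational nonlinearities give the wave function a growing cubic phase. In the work closest to ours, Brahma, Alaryani and Brandenberger [7] computed the resulting entanglement entropy between sets of Fourier modes, at lowest order in the method of Ref. [8]. Later calculations of purity and entropy are perturbative or resum a master equation [9]. Nonperturbative growth laws are known for quadratic Hamiltonians [10], and the classical limit of entanglement has been studied numerically for two nonlinear oscillators [11]. To our knowledge, the entropy of an extensive set of modes has not been found when the nonlinear phase is large.

In this paper we find its leading term. The entropy follows a curve of the type which Page [12] obtained for random states, although our states are explicit and their field distributions are nearly Gaussian. On the rising branch of the curve we recover the formula of Ref. [1], now as the entropy of a reduced density matrix. On the falling branch that formula fails.

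Section II defines the states and gives an upper bound. Section III derives the matching lower bound, using a determinant which is evaluated in the Appendix. In Section IV we compare the result with the Gaussian formula. Section V treats the exact time evolution, and Section VI contains the applications.

We set $\hbar=k_B=1$. The letter $C$ denotes constants independent of the volume and of the large and small parameters below. The norm $\|\cdot\|$ of a matrix is the Hilbert–Schmidt norm.

## II. ENTROPY OF A SET OF MODES

Consider a real field $\varphi$ on a periodic cubic lattice with $N$ sites. We write $|K|$ for the volume of a set of momenta, normalized so that the Brillouin zone has volume 1. All such sets are assumed to have boundaries of measure zero.

The field contains the modes in a band $\mathcal B=-\mathcal B$. If $\mathcal B$ is the whole zone, we have a lattice theory. If it is a small region around the origin, we have a continuum theory with a cutoff.

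For $K=-K\subset\mathcal B$ write $\varphi=(x,y)$, where $x$ comprises the $m=|K|N+o(N)$ real coordinates belonging to $K$. Let $S(K)$ be the von Neumann entropy of the state obtained by tracing over $y$. It is unchanged by unitary operators which act separately on each pair $\pm k$. In particular, we may discard linear evolution and homogeneous quadratic phases.

We study homogeneous pure states

$$\psi(\varphi)=\chi(\varphi)\,e^{i\lambda W(\varphi)},\qquad\lambda\ge1, \tag{1}$$

where $W$ is smooth and real, and $\chi$ may be complex. The leading part of $W$ is

$$W_3=\frac1{6\sqrt N}\sum_{k_1+k_2+k_3=0}v(k_1,k_2,k_3)\,\varphi_{k_1}\varphi_{k_2}\varphi_{k_3}. \tag{2}$$

The vertex $v$ is fixed, symmetric and bounded, and vanishes if a momentum lies outside $\mathcal B$. We call $K$ *coupled* to a set $K'\subset\mathcal B\setminus K$ if $v(-k,k',k-k')$ is continuous and nonzero on an open subset of $K\times K'$ of full measure.

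Let $\Phi$ be a random field with distribution $|\psi|^2$. Let $\xi$ be a centered homogeneous Gaussian field whose spectrum $P(k)$ is fixed, continuous and positive on the closure of $\mathcal B$. A *noise of size* $\epsilon$ is a centered homogeneous Gaussian field on $\mathcal B$, independent of $\Phi$, with spectrum at most $\epsilon^2$. Primes on $W$ denote derivatives with respect to the field. We make three assumptions.

**(H1)** $\ \langle|\varphi|^2\rangle+\langle|\nabla W|^2\rangle+\|\nabla\chi\|^2\le CN$.

**(H2)** For jointly Gaussian and jointly homogeneous noises $u_0,u_1,u_2$ of size 1,
$$E\,\big|W'''(\Phi+u_0)[u_1,u_2]\big|^2\le CN .$$

**(H3)** For some $0\le\gamma\le1$, the fields $\Phi$ and $\xi$ have a joint distribution for which
$$E\,\|W''(\Phi)-W_3''(\xi)\|^2\le\gamma^2N .$$

The first assumption says that $\lambda W$ contains all of the rapid phase. The third says that the nonlinearity is weak. Taking $u_2$ to be independent white noise, (H2) also gives $E\|W'''(\Phi+u_0)[u_1]\|^2\le CN$.

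As an example, let $\chi$ be the square root of the distribution of $\xi$, and let

$$W=W_3+gW_4+\dots+g^{r-3}W_r . \tag{3}$$

Here $W_j$ has a bounded, momentum conserving vertex and the prefactor $N^{1-j/2}$. By Wick's theorem, each expectation involving $W_j$ in (H1)–(H3) reduces to connected graphs with two vertices and $j$ lines. Such a graph has $j-1$ free momenta and is bounded by $CN^{j-1}N^{2-j}=CN$. Thus the assumptions hold for small $g$, with $\gamma=Cg$. The vertices need not be local.

An upper bound on the entropy is immediate. Let $S_G(K)$ be the entropy of the Gaussian state with the same first and second moments as the reduced state. Gaussian states maximize entropy at fixed moments, and thermal states maximize it at fixed oscillator energy. Hence

$$S(K)\le S_G(K)\le m\Big(1+\ln\frac{\sqrt{\langle|x|^2\rangle\langle|\pi_x|^2\rangle}}{m}\Big)\le m\ln\lambda+CN, \tag{4}$$

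where $\pi=-i\nabla$ and the last step uses (H1). Since $\psi$ is pure, $S(K)=S(\mathcal B\setminus K)$, so we may also apply (4) to the complement.

## III. ENTROPY OF A NON-GAUSSIAN FIELD

To bound $S(K)$ from below, we show that the modes $y$ record $x$ to an accuracy of about $1/\lambda$. A direct reading of this record is obstructed by the nonlinearity: the momentum $\pi_y$ depends on both $x$ and $y$, and measuring $y$ disturbs it. We therefore read $x$ in stages. Each stage uses the information already obtained to remove most of the phase.

Let $G=\partial_y\partial_xW$ and $G_3=\partial_y\partial_xW_3$. For a matrix $M$ with at most $N$ rows and columns, define

$$L_t(M)=\tfrac12\ln\det(1+t^2M^\dagger M). \tag{5}$$

This quantity is convex in $\ln t$ and cannot increase when rows or columns are deleted. Moreover,

$$|L_t(M)-L_t(\tilde M)|\le\tfrac12\,t\sqrt N\,\|M-\tilde M\| . \tag{6}$$

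Indeed, $\frac12\ln(1+t^2\sigma^2)$ has slope at most $t/2$, and the ordered singular values of the two matrices differ by at most $\|M-\tilde M\|$ in Euclidean norm.

### A. Successive measurements

Fix $t\ge2$ with $t\gamma\le1$. Put $J=\lfloor\ln\lambda/\ln t\rfloor-2$, and suppose $J\ge1$. Let $X$ be the outcome of a measurement of $x$. By successively adding independent Gaussian errors, construct $X_{J+1},X_J,\dots,X_1$, where each component of $X_j-X$ has variance $t^{-2j}$.

Let $S_j$ be the mean entropy of the state of the $y$ modes conditioned on $X_j$. Concavity gives $S(K)\ge S_1$. The state conditioned on $X_j$ is the conditional average of the states conditioned on $X_{j+1}$.

Holevo's theorem [13] states that no measurement on an ensemble $\{\rho_a\}$ yields more information about $a$ than $S(E\rho_a)-E\,S(\rho_a)$. Thus $S_j-S_{j+1}$ bounds the information about $X_{j+1}$ which can be gained at fixed $X_j$. Summing over $j$,

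$$S(K)\ge\sum_{j=1}^J I(X_{j+1};\mathcal M_j\,|\,X_j). \tag{7}$$

Here $I$ is the classical conditional mutual information, and $\mathcal M_j$ is the outcome of any measurement on $y$ chosen with knowledge of $X_j$. Each term is a separate application of the theorem, so the measurements need not be compatible.

Fix $j$ and abbreviate

$$\epsilon=t^{-j},\qquad\epsilon'=\epsilon/t,\qquad\delta=1/(\lambda\epsilon'),$$
$$\hat x=X_j=X+u,\qquad\tilde x=X_{j+1}=X+\tilde u .$$

Our choice of $J$ ensures $\epsilon\le1/t$, $\delta\le1/t$ and $\lambda\epsilon'\ge1$.

First apply the unitary operator $e^{-i\lambda W(\hat x,y)}$ to the $y$ modes. Then adjoin auxiliary oscillators $(y_a,\pi_a)$ in a real Gaussian state with variances $\delta^2$ and $1/(4\delta^2)$. Following Ref. [14], measure the commuting variables

$$y'=y+y_a,\qquad\pi'=\pi_y-\pi_a .$$

Write $\hat G=G(\hat x,y')$. We claim that

$$E\,\big|\pi'-\lambda\hat G(\tilde x-\hat x)\big|^2\le CN\lambda^2\epsilon'^2 . \tag{8}$$

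To see this, fix $u$ and $\tilde u$. The variables $x,y',\pi'$ commute. Conjugating by $e^{-i\lambda W(x+u,y)}$ turns the vector in (8) into

$$\big[\pi_y-\lambda\nabla_yW(x,y)\big]-\pi_a+\lambda\int_0^1\big[\hat G-G(x+\tau u,y)\big]u\,d\tau-\lambda\hat G\tilde u . \tag{9}$$

We estimate the mean squares of the four terms in the original state.

1. The first is $\|\nabla_y\chi\|^2\le CN$.
2. The second is at most $N/(4\delta^2)=N\lambda^2\epsilon'^2/4$.
3. In the third, the two arguments of $G$ differ by a noise of size $1/t$, while $u$ has size $\epsilon$. By (H2), its mean square is at most $CN\lambda^2\epsilon^2/t^2=CN\lambda^2\epsilon'^2$.
4. In the fourth, write $\hat G=G(\Phi)+[\hat G-G(\Phi)]$. Assumption (H3) gives $E\|G(\Phi)\|^2\le CN$, and $\tilde u$ is independent of $\Phi$. The remainder is covered by (H2). The bound is again $CN\lambda^2\epsilon'^2$.

The triangle inequality now gives (8).

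### B. The information gained

Put $\Delta=(\tilde x-\hat x)/\epsilon$ and $Z=\pi'/(\lambda\epsilon')$. Then $E|\Delta|^2\le N$ and $E|Z-t\hat G\Delta|^2\le CN$.

Let $h$ denote differential entropy. The entropy of a distribution is at most the mean of $-\ln q$ for any probability density $q$. At fixed $(\hat x,y',\pi')$ choose

$$q(\Delta)\propto\exp\big(-\tfrac12|\Delta|^2-\tfrac12|Z-t\hat G\Delta|^2\big).$$

The integral of this exponential is at most $(2\pi)^{m/2}e^{-L_t(\hat G)}$. Consequently

$$h(\Delta\,|\,\hat x,y',\pi')\le CN-E\,L_t(\hat G). \tag{10}$$

Before the measurement, we have

$$h(\Delta\,|\,\hat x)=h(\tilde x)-h(\hat x)+\frac m2\ln\big[2\pi e(1-t^{-2})\big]. \tag{11}$$

The second moment in (H1) gives $h(\hat x)\le CN$. The Fisher information $\mathcal I$ of $X$ is at most $4\|\nabla\chi\|^2\le CN$. Stam's inequality [15], $h(X)\ge\frac m2\ln(2\pi em/\mathcal I)$, therefore gives $h(\tilde x)\ge h(X)\ge-CN$. Subtracting (10) from (11), we find that each term in (7) is at least $E\,L_t(\hat G)-CN$.

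The point $(\hat x,y')$ is $\Phi$ plus a noise of size $1/t$. Thus (H2) and (H3) imply

$$E\|\hat G-G_3(\xi)\|\le C\sqrt N\,(t^{-1}+\gamma).$$

By (6) and $t\gamma\le1$, replacing $\hat G$ by $G_3(\xi)$ costs at most $CN$. We arrive at

$$S(K)\ \ge\ \Big(\Big\lfloor\frac{\ln\lambda}{\ln t}\Big\rfloor-2\Big)\Big[E\,L_t\big(G_3(\xi)\big)-CN\Big]. \tag{12}$$

This inequality holds in every finite volume.

### C. The entropy formula

The remaining determinant involves only the cubic vertex and a Gaussian field. In the Appendix we prove that, if $K$ is coupled to $K'$,

$$\liminf_{t\to\infty}\ \liminf_{N\to\infty}\frac{E\,L_t(G_3(\xi))}{N\ln t}\ \ge\ \min(|K|,|K'|). \tag{13}$$

Choose $t=\min(1/\gamma,\,e^{\sqrt{\ln\lambda}})$ in (12). Together with (4), this proves our main result.

**Theorem 1.** *Assume (H1)–(H3), and let $K$ be coupled to $K'$. Then*

$$\big[\min(|K|,|K'|)-o(1)\big]\ln\lambda\le\liminf_{N\to\infty}\frac{S(K)}N\le\limsup_{N\to\infty}\frac{S(K)}N\le\min(|K|,|\mathcal B\setminus K|)\ln\lambda+C, \tag{14}$$

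*where $o(1)\to0$ as $\lambda\to\infty$ and $\gamma\to0$, at any relative rate.*

We use $\simeq$ for equality to leading order in this sense. If $K$ is coupled to its complement, then

$$S(K)\simeq N\min(|K|,|\mathcal B\setminus K|)\,\ln\lambda . \tag{15}$$

If it is only coupled to some set at least as large as itself, we still have $S(K)\simeq N|K|\ln\lambda$.

## IV. GENERAL COMMENTS

For a homogeneous state, $S_G$ is additive over pairs $\pm k$. When the state is also reflection symmetric, each highly mixed mode contributes

$$\tfrac12\ln\Big[\langle|\varphi_k|^2\rangle\langle|\pi_k|^2\rangle-\big(\mathrm{Re}\langle\varphi_k\pi_k^*\rangle\big)^2\Big]+O(1). \tag{16}$$

This is the determinant formula of Ref. [1].

Suppose that every symmetric set is coupled to its complement. For $|K|\le|\mathcal B|/2$, Eqs. (4) and (15) give $S(K)\simeq S_G(K)\simeq N|K|\ln\lambda$. A larger set can be divided into two symmetric sets of equal volume, and additivity then gives $S_G(K)\simeq N|K|\ln\lambda$ for all $K$. Therefore

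$$\frac{S(K)}{S_G(K)}\ \longrightarrow\ \min\Big(1,\ \frac{|\mathcal B|-|K|}{|K|}\Big). \tag{17}$$

For at most half of the modes, all higher correlation functions together lower the entropy only by a subleading amount. Beyond one half they change its leading term.

The correlation $\langle\varphi\pi\rangle$ is retained in (16). No averaging over squeeze angles has been performed, and the only information discarded is that in the unobserved modes.

The vertex enters (15) only through the condition that it be nonzero almost everywhere. Likewise, the coupling strength enters only through $\ln\lambda$. A very weak interaction can thus produce almost all of the available entropy, provided the occupation numbers are large.

## V. INTERACTING COSMOLOGICAL PERTURBATIONS

We now derive (H1)–(H3) from the Schrödinger equation, without expanding in the interaction. Take $\mathcal B$ to be the whole zone, and consider

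$$H(\eta)=\frac{|\pi|^2}{2nz^2}+\frac n2z^2c_s^2\sum_k\omega_k^2|\varphi_k|^2+n\,U(g\varphi,gp,\eta),\qquad p=\frac\pi n . \tag{18}$$

Here $\omega_k^2$ is the symbol of the lattice operator $-\nabla^2$, and $z(\eta)>0$ and $c_s(\eta)\ge0$ are continuous. In terms of $\sqrt n\,z\varphi$, the quadratic part is the theory used in Ref. [1] for density perturbations and for a gravitational wave polarization.

The interaction $U$ is the sum over lattice translations of a real trigonometric polynomial in finitely many variables $\varphi_j,p_j$. It is Weyl ordered, with coefficients continuous in $\eta$. An example is

$$U=\sum_j\sin\varphi_j\sum_{i=1}^3\big[1-\cos(\varphi_{j+e_i}-\varphi_j)\big], \tag{19}$$

whose cubic term has the gravitational form $\varphi(\nabla\varphi)^2$.

At $\eta=0$ the state is the real Gaussian with spectrum $P(k)$. For $n\gg1$ this describes frozen, highly squeezed perturbations. When $c_s>0$, their occupation numbers are $n_k\approx\frac12nz^2c_s\omega_kP(k)$.

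Let $(\varphi(\eta'),p(\eta'))$ solve the linear equations with initial data $(\varphi,0)$, and let $U_3$ be the cubic Taylor term of $U$. Define

$$W_3(\varphi)=-\int_0^\eta U_3\big(\varphi(\eta'),p(\eta'),\eta'\big)\,d\eta' . \tag{20}$$

Its vertex is analytic in the momenta. Unless it vanishes identically, every $K$ is therefore coupled to its complement.

For a time independent $U(\varphi)$ with $U_3\neq0$, such as (19), it never vanishes identically when $\eta>0$. In that case it is the vertex of $U_3$ times $-\int_0^\eta f_{k_1}f_{k_2}f_{k_3}\,d\eta'$, where $f_k$ is the linear mode function. Both factors are analytic, and the integral equals $\eta$ at zero momenta.

**Theorem 2.** *Fix $\eta>0$ such that the vertex of (20) is not identically zero. For the exact state at time $\eta$ and every $K=-K$,*

$$S(K)\simeq N\min(|K|,1-|K|)\,\ln(ng^3) \tag{21}$$

*as $g\to0$ and $ng^3\to\infty$, the limit $N\to\infty$ being taken first.*

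The proof occupies the rest of this section. Constants may depend on $\eta$. We factor out the classical phase and estimate the remaining amplitude, as in Grenier's treatment of the WKB method [16].

### A. The classical phase

Pass to the interaction picture, which does not change $S(K)$. The Hamiltonian becomes $n$ times the Weyl quantization of

$$\mathcal H(\varphi,p,\eta)=\sum_\alpha c_\alpha\,e^{ig(a_\alpha\cdot\varphi+b_\alpha\cdot p)} . \tag{22}$$

The linear propagators have analytic symbols, so their kernels are absolutely summable, uniformly in $N$. It follows that $|c_\alpha|\le C$ and

$$\sum_j(|a_{\alpha j}|+|b_{\alpha j}|)\le C,\qquad\sum_\alpha(|a_{\alpha j}|+|b_{\alpha j}|)\le C . \tag{23}$$

For a tensor field $T$ with lattice indices, take the supremum of the modulus of each component, fix one index and sum over the others. Let $[T]$ be the largest such sum. This norm is submultiplicative under contraction of one pair of indices. If at least one index is left free, the Cauchy–Schwarz inequality gives

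$$\|T[u]\|^2\le[T]^2\sum_ju_j^2,\qquad\|T[u,u']\|^2\le[T]^2\sum_j(u_j^4+u_j'^4). \tag{24}$$

By (23), $[\nabla^r\mathcal H]\le Cg^r$ for $1\le r\le4$.

Let $F$ solve $\partial_\eta F+\mathcal H(\varphi,\nabla F,\eta)=0$, with $F=0$ initially. Along classical trajectories, $T=\nabla^2F$ obeys

$$\frac{dT}{d\eta}=-\big(\mathcal H_{\varphi\varphi}+\mathcal H_{\varphi p}T+T\mathcal H_{p\varphi}+T\mathcal H_{pp}T\big).$$

Thus $[T]\le Cg^2\int_0^\eta(1+[T])^2d\eta'$, and $[T]\le Cg^2$ for small $g$. The Jacobian of the map from initial to final $\varphi$ obeys a linear equation with the bounded coefficient $\mathcal H_{p\varphi}+\mathcal H_{pp}T$. Its inverse is therefore bounded, the map is a global diffeomorphism, and $F$ exists everywhere.

Along the same trajectories, $\nabla F$ changes at the rate $-\mathcal H_\varphi$. The tensor $\nabla^3F$ obeys a linear equation with coefficients $O(g^2)$ and source $O(g^3)$. Hence

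$$[\nabla^rF]\le Cg^r,\qquad r=1,2,3 . \tag{25}$$

Put $F_1=-\int_0^\eta\mathcal H(\varphi,0,\eta')d\eta'$. Differentiating

$$F-F_1=-\int_0^\eta\big\{\mathcal H(\varphi,\nabla F,\eta')-\mathcal H(\varphi,0,\eta')\big\}d\eta'$$

and using (25) gives

$$[\nabla^r(F-F_1)]\le Cg^{r+2},\qquad r=1,2 . \tag{26}$$

Let $F_0$ be the Taylor polynomial of $F_1$ of degree two at the origin. It does not couple different pairs $\pm k$, so we may discard the phase $e^{inF_0}$. Define

$$W=g^{-3}(F-F_0),\qquad\lambda=ng^3 .$$

The cubic Taylor term of $g^{-3}F_1$ is (20). Equations (24)–(26) yield

$$[W''']\le C,\qquad|\nabla W|^2\le C\sum_j(1+\varphi_j^4),\qquad\|W''-W_3''\|^2\le Cg^2\sum_j(1+\varphi_j^4). \tag{27}$$

The first of these bounds, together with (24), proves (H2).

### B. The quantum amplitude

The operator corresponding to the $\alpha$th exponential in (22) acts as

$$(E_\alpha\psi)(\varphi)=e^{iga_\alpha\cdot(\varphi+d_\alpha/2)}\psi(\varphi+d_\alpha),\qquad d_\alpha=gb_\alpha/n .$$

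Write the exact state as $e^{inF}\chi$, and let $\mathcal T_\alpha$ denote translation by $d_\alpha$. Then $i\partial_\eta\chi=\mathcal L\chi$, with the self-adjoint operator

$$\mathcal L=n\sum_\alpha c_\alpha\big(e^{i\Theta_\alpha}\mathcal T_\alpha-e^{i\theta_\alpha}\big), \tag{28}$$

where

$$\Theta_\alpha=ga_\alpha\cdot(\varphi+d_\alpha/2)+n\{F(\varphi+d_\alpha)-F(\varphi)\},\qquad\theta_\alpha=g(a_\alpha\cdot\varphi+b_\alpha\cdot\nabla F).$$

Taylor's formula, (23) and (25) give

$$\sup|\Theta_\alpha-\theta_\alpha|\le\frac{Cg^2}n,\qquad\sum_\alpha\sup|\partial_j\theta_\alpha|\le Cg,\qquad\sum_\alpha\sup|\partial_j(\Theta_\alpha-\theta_\alpha)|\le\frac{Cg^5}n .$$

Put $\mathcal D=\max_j\|\partial_j\chi\|$. Then $\|(\mathcal T_\alpha-1)\chi\|\le Cg\mathcal D/n$. All of these differences carry a factor $1/n$, which cancels the prefactor in (28):

$$\|(\partial_j\mathcal L-\mathcal L\partial_j)\chi\|\le n\sum_\alpha|c_\alpha|\,\big\|(\partial_j\Theta_\alpha)e^{i\Theta_\alpha}\mathcal T_\alpha\chi-(\partial_j\theta_\alpha)e^{i\theta_\alpha}\chi\big\|\le Cg^2(1+\mathcal D).$$

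Since $\mathcal L$ is self-adjoint, this commutator bounds the growth rate of $\|\partial_j\chi\|$. Initially $\mathcal D\le C$, so Gronwall's inequality gives $\|\nabla\chi\|^2\le CN$.

It remains to control the distribution of the field. For a function $f(\varphi)$,

$$\frac{d\langle f\rangle}{d\eta}=in\sum_\alpha c_\alpha\big\langle\psi,\{f(\varphi+d_\alpha)-f(\varphi)\}E_\alpha\psi\big\rangle . \tag{29}$$

For $f=\varphi_j^4$, the right side is bounded by $Cg\langle1+|\varphi_j|^3\rangle$. Hence $\langle\varphi_j^4\rangle\le C$. With (27), this completes the proof of (H1).

If $|f(\varphi)-f(\varphi')|\le\sum_j|\varphi_j-\varphi_j'|$, the right side of (29) is bounded by $CgN$. By Kantorovich–Rubinstein duality, the final field $\Phi$ and the initial Gaussian field $\xi$ therefore have a joint distribution with $E\sum_j|\Phi_j-\xi_j|\le CgN$. Hölder's inequality and the fourth moment bound turn this into

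$$E|\Phi-\xi|^2\le Cg^{2/3}N .$$

Finally, $\|W_3''(\Phi-\xi)\|\le C|\Phi-\xi|$. Combining this with (27) proves (H3), with $\gamma=Cg^{1/3}$. Theorem 2 now follows from Theorem 1.

## VI. ENTROPY OF COSMOLOGICAL PERTURBATIONS

### A. Radiation Dominated Era

Take $z\propto a$, with $c_s=1$ for a gravitational wave polarization or $c_s^2=1/3$ for density perturbations. Suppose that the interaction is weak but $\ln(1/g)\ll\ln n$. Theorem 2 then gives, for $|K|\le1/2$,

$$S(K)\simeq\sum_{k\in K}\ln n_k . \tag{30}$$

This is the value proposed in Ref. [1], obtained here from unitary evolution and a partial trace. It holds at each fixed positive time, whether or not the modes have completed an oscillation.

### B. Inflation

For frozen modes, the wave function of Ref. [6] has a Gaussian modulus and a cubic phase proportional to $a(t)\int\zeta(\nabla\zeta)^2$. Restrict it to a fixed comoving band $k_0<|k|<\Lambda$, with $0<k_0\le\Lambda/12$. It is then of the form (3), with

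$$\gamma=0,\qquad\lambda\propto a,\qquad v\propto k_1^2+k_2^2+k_3^2 .$$

Any $K$ in the band with $|k|<\Lambda/4$ is coupled to the larger set $\Lambda/3<|k'|<2\Lambda/3$, since all differences $k-k'$ lie in the band. For this wave function, Theorem 1 gives

$$S(K)\simeq N|K|\ln a\qquad(a\to\infty). \tag{31}$$

Each mode gains asymptotically one unit of entropy per e-folding. The lowest order result of Ref. [7] is, up to a logarithm, quadratic in the coupling. It describes small $\lambda$ and cannot be extrapolated to this regime.

### C. Matter Dominated Era

For $c_s=0$ there are no occupation numbers, but $S(K)$ remains well defined, and Theorem 2 includes this case. We can also identify the gravitational vertex.

For irrotational dust, the velocity potential $\Sigma$, defined by $a^2\dot{\mathbf x}=\nabla\Sigma$, is conjugate to the comoving density $\bar\rho(1+\delta)$. In the growing mode, the standard second order kernels [17] give

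$$\Sigma_k=\frac{a^2H}{k^2}\Big[\delta_k-\frac2{7\sqrt V}\sum_{k_1+k_2=k}\frac{|k_1\times k_2|^2}{k_1^2k_2^2}\,\delta_{k_1}\delta_{k_2}+\dots\Big], \tag{32}$$

where $V$ is the comoving volume and $H$ is the Hubble rate. The derivative of the WKB phase with respect to the density is $\Sigma$. Its cubic term is therefore

$$-\frac{2\bar\rho a^2H}{21\sqrt V}\sum_{k_1+k_2+k_3=0}\frac{|k_1\times k_2|^2}{k_1^2k_2^2k_3^2}\,\delta_{k_1}\delta_{k_2}\delta_{k_3}. \tag{33}$$

This nonlocal vertex is bounded on the band used above and vanishes only for collinear momenta.

For the wave function with this phase and a Gaussian modulus, the same sets $K$ have entropy $\ln\lambda$ per mode to leading order. Since $\delta\propto a$ and $a^2H\propto a^{1/2}$, we have $\lambda\propto a^{7/2}$. This conclusion concerns the truncated wave function, which approximates the dynamics only while the density contrast is small.

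## VII. CONCLUSIONS

We have obtained the leading von Neumann entropy of an extensive set of modes of a non-Gaussian field. Weak nonlinearity supplies the loss of information which had to be postulated in linear theory. The formula of Ref. [1] is asymptotically exact for up to half of the modes, and Eq. (17) gives its correction beyond that point.

The result has three limitations. First, we have found the leading logarithm and not the corrections to it. Second, the theory has a cutoff and a bounded power spectrum. Third, the exact evolution was treated for the local interactions (18), while the gravitational vertices were treated through truncated wave functions.

A division into Fourier modes also depends on the choice of canonical variables, and nonlinear boundary terms can change that division [18]. Theorem 1 shows that the leading entropy is the same for all choices which satisfy its assumptions, including the coupling condition, with comparable values of $\lambda$.

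## APPENDIX: THE DETERMINANT OF THE MODE COUPLING MATRIX

We prove (13). Write $\xi_q=\sqrt{P(q)}\,\alpha_q$, where $E|\alpha_q|^2=1$ and $\alpha_{-q}=\alpha_q^*$. In the Fourier basis, $G_3(\xi)^\dagger$ contains the submatrix

$$M_{kk'}=N^{-1/2}w(k,k')\,\alpha_{k-k'},\qquad k\in K,\ k'\in K', \tag{A1}$$

where $w(k,k')=v(-k,k',k-k')\sqrt{P(k-k')}$. By assumption, $w$ is continuous and nonzero on an open set $\mathcal O$ of full measure in $K\times K'$.

The entries of $M$ are strongly dependent. We isolate diagonal blocks by combining a greedy matching, related to the acyclic matchings of Ref. [19], with Herman's subharmonicity argument [20].

**Matching the modes.** Begin with $R_0=K$ and $R_0'=K'$. Given a shift $q_i$, define

$$K_i=R_{i-1}\cap(R'_{i-1}+q_i),\qquad K_i'=K_i-q_i,$$

and remove these sets from $R_{i-1}$ and $R'_{i-1}$ to obtain $R_i$ and $R_i'$.

The average of $|K_i|$ over all shifts is $|R_{i-1}||R'_{i-1}|$. We can therefore choose $q_i$ so that $|K_i|$ is at least half this product. Excluding a null set of shifts, we also arrange that all $\pm q_i$ are distinct and that $(k,k-q_i)\in\mathcal O$ for almost every $k\in K_i$.

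Since $\sum_i|K_i|\le1$, the product $|R_i||R_i'|$ tends to zero. Given $\kappa>0$, we may stop after finitely many steps, say $I$, with $\sum_i|K_i|\ge\min(|K|,|K'|)-\kappa$.

The construction has the following property. If $k\in K_i$, $k'\in K_j'$ and $k-k'=q_l$, then

$$i=j=l\qquad\text{or}\qquad\min(i,j)<l. \tag{A2}$$

Indeed, if $i,j\ge l$, both momenta were available at step $l$ and were matched there.

Now shrink each $K_i$ to a finite union of closed cubes on which $(k,k-q_i)\in\mathcal O$, and shrink $K_i'$ correspondingly. We lose a total volume of at most $\kappa$.

Let $Q_l$ be the cube of side $\beta$ centered at $q_l$. For small $\beta$, the cubes $\pm Q_l$ are disjoint. By compactness, (A2) then holds whenever $k-k'\in Q_l$. Delete all rows and columns of $M$ outside the chosen sets.

**Isolating the blocks.** Put $e_i=3^{I-i}$. Define the odd function $c(q)$ to be $\mp2e_l$ on $\pm Q_l$ and zero elsewhere. For complex $\tau$, set

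$$M(\tau)_{kk'}=\tau^{\,e_i+e_j+c(k-k')}M_{kk'},\qquad k\in K_i,\ k'\in K_j'. \tag{A3}$$

By (A2), every exponent is nonnegative. It vanishes exactly when $i=j$ and $k-k'\in Q_i$. Hence $M(\tau)$ is a polynomial in $\tau$, and $M(0)$ is block diagonal. Call its blocks $M_i$.

For $|\tau|=1$, the substitution $\alpha_q\to\tau^{c(q)}\alpha_q$ preserves the Gaussian distribution. The other factors in (A3) are row and column phases. Thus $E\,L_t(M(\tau))=E\,L_t(M)$ on the unit circle.

By the Cauchy–Binet formula, $\det(1+t^2M(\tau)^\dagger M(\tau))$ is a sum of squared moduli of polynomials in $\tau$. Its logarithm is subharmonic, so its average on the circle is at least its value at the center. Therefore

$$E\,L_t(G_3(\xi))\ \ge\ E\,L_t(M)\ \ge\ \sum_iE\,L_t(M_i). \tag{A4}$$

**A single block.** Let $N_Q$ be the number of momenta in $Q_i$. The ratio $N_Q/N$ tends to $|Q_i|>0$. At each site $r$,

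$$\phi(r)=N_Q^{-1/2}\sum_{q\in Q_i}\alpha_qe^{iq\cdot r}$$

is a standard complex Gaussian variable.

Let $\Pi$ project onto the $m_i$ momenta in $K_i$, and let $D$ multiply by $w(k,k-q_i)$ on that set. Regard $\phi$ as a multiplication operator. After adding zero columns to $M_i$, we have

$$Y\equiv(N/N_Q)^{1/2}M_i=D\,\Pi\phi+\mathcal E .$$

The error $\mathcal E$ comes from the variation of $w$ over a distance $O(\beta)$, and from rows within that distance of the boundary of $K_i$. Consequently $E\|\mathcal E\|^2\le N/T^2$ for large $N$, where we can choose $T=T(\beta)\to\infty$ as $\beta\to0$.

Jensen's inequality, applied in an eigenbasis of $\Pi|\phi|^2\Pi$ on the range of $\Pi$, gives

$$\ln\det(\Pi|\phi|^2\Pi)\ \ge\ \mathrm{Tr}\,\Pi\ln|\phi|^2=\frac{m_i}N\sum_r\ln|\phi(r)|^2 . \tag{A5}$$

The mean of $\ln|\phi(r)|^2$ is a finite constant, and $|D|$ is bounded below on $K_i$. Using (6) for the error, we obtain

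$$E\,L_T(Y)\ge m_i\ln T-CN,\qquad E\,L_1(Y)\le\tfrac12E\|Y\|^2\le CN,$$

with $C$ independent of $\beta$.

Convexity in $\ln t$ implies, for $t\ge T>1$,

$$L_t(Y)\ge\frac{\ln t}{\ln T}\big\{L_T(Y)-L_1(Y)\big\}.$$

At fixed $\beta$, the factor relating $Y$ to $M_i$ only shifts $\ln t$ by a bounded amount. Hence

$$\liminf_{t\to\infty}\ \liminf_{N\to\infty}\frac{E\,L_t(M_i)}{N\ln t}\ \ge\ |K_i|-\frac C{\ln T}. \tag{A6}$$

Insert this in (A4), let $\beta\to0$, and then let $\kappa\to0$. This proves (13).
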